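# An effective characterisation of differential tree automata, and equivalence in polynomial space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ait El Manssour, Cheval, Shirmohammadi and Worrell proved that the generating functions of differential tree automata are exactly the differentially algebraic power series, and deduced that equivalence of these automata is decidable. We prove a quantitative form of their theorem. It bounds the number of states, the order and degree of the differential equation, and the number of coefficients needed to certify any differential identity. The last bound is singly exponential, with no nonsingularity hypothesis. Consequently equivalence is in PSPACE. The main tool is a singly exponential approximation theorem for arbitrary systems of ordinary algebraic differential equations. It also lowers the best known bound in the ordinary effective differential Nullstellensatz from doubly to singly exponential.

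## 1. Introduction

Throughout, $K$ is a field of characteristic zero, $v$ is the order of vanishing at $x=0$, and $\theta=x\,d/dx$. A *differential polynomial* of order at most $k$ is a polynomial in $x$ and variables $Y_{i,j}$, $j\le k$, where $Y_{i,j}$ stands for $\theta^jY_i$. Its *degree* is its total degree, including $x$.

A *differential tree automaton* $\mathcal A$ [1] has states $1,\dots,d$ and finitely many weighted transitions $\sigma(i_1,\dots,i_l)\to i$. A nullary transition has a weight in $K$. Any other transition has a rational function as its weight, which is evaluated at the size (the number of internal nodes) of the subtree being read.

We write these rational functions as $p/q$, with one common denominator $q$ that has no positive integer root. The automaton has *type* $(d,m,r)$ if all arities are at most $m$, and $q$ and all numerators $p$ have degree at most $r$. Let $\rho(\mathcal A)$ be the least integer $\rho\ge1$ such that $q$ has no rational root greater than $\rho$.

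The weight of a run is the product of its transition weights. Let $a_{n,i}$ be the total weight of the runs ending in state $i$ on trees of size $n$. For $n\ge1$,

$$a_{n,i}=\sum_{\sigma(i_1,\dots,i_l)\to i}\ \frac{p(n)}{q(n)}\sum_{n_1+\dots+n_l=n-1}a_{n_1,i_1}\cdots a_{n_l,i_l},\tag{1}$$

where the outer sum is over non-nullary transitions and $p$ depends on the transition. The *state series* are $f_i=\sum_na_{n,i}x^n$, and the *generating function* is $f_{\mathcal A}=f_1$. The *tree series* of $\mathcal A$ maps a tree to the total weight of its runs ending in state $1$.

### Previous results

The main theorem of [1] says that a power series is differentially algebraic if and only if it is some $f_{\mathcal A}$. There the differential equation comes from a differential Artin approximation theorem, with no bound on its order or degree. Equivalence is decided through a theorem of Denef and Lipshitz [2], with no complexity bound. The closest other results are as follows.

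* **Zero tests.** General zero tests for differentially algebraic series appear in [2, 3] and, for transseries, in [4]. I know of no elementary complexity bound for them in the generality needed here.
* **Nonsingular systems.** For explicit systems at a nonsingular point, Gabrielov [5] proved a singly exponential bound on orders of vanishing, later sharpened by Binyamini [6]. See also [7] for a doubly exponential witness bound, and [8] for a 2-EXPTIME zero test for multivariate nonsingular systems. Nonsingular systems give only a proper subclass of the series $f_{\mathcal A}$ [1].
* **Singular systems.** At singular points of explicit systems, the estimates of Nesterenko [9] and Binyamini [10] assume the *D-property* and involve constants depending on the solution. The recent global estimates of Binyamini and Salant [11] also assume a form of this property. The equations of an automaton are in general both singular and implicit.
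* **Differential Nullstellensatz.** The best bound I know in the ordinary case is due to Ovchinnikov, Pogudin and Vo [12], improving on [13]. For equations of degree $D\ge2$ defining a variety of dimension $s$ and codimension $c$ in jet space, they show that $D^{(c+1)2^{s+1}}$ differentiations suffice.

### New results

Put
$$B(n,D)=(2n)^{3(2n+1)^3}\,D^{(2n+1)^2}.$$

**Theorem 1 (effective characterisation).**

(a) If $f\in K[[x]]$ is a zero of a nonzero differential polynomial of order at most $k$, then $f=f_{\mathcal A}$ for an automaton of type $(k+4,m,k)$, for some $m$.

Conversely, let $\mathcal A$ have type $(d,m,r)$ with $m,r\ge1$.

(b) The series $f_{\mathcal A}$ is a zero of a nonzero differential polynomial of order at most $dr$ and degree at most $(m+1)^{d^2r}$.

(c) Let $P$ be a differential polynomial of order at most $k$ and degree at most $D$, where $k\ge r$ and $D\ge m+1$. Then
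$$P(f_1,\dots,f_d)=0\qquad\text{or}\qquad v\big(P(f_1,\dots,f_d)\big)\le\rho(\mathcal A)\,B(dk,D).$$

Parts (a) and (b) recover the characterisation in [1], with bounds. Part (c) is the principal new statement.

Exponential growth in $d$ cannot be avoided in (c). Take a nullary transition to $d$ and $m$-ary transitions $\sigma(i+1,\dots,i+1)\to i$, all of weight $1$. Then $f_{\mathcal A}=x^{1+m+\dots+m^{d-2}}$.

**Theorem 2 (equivalence).** Let automata over $\mathbb Q$ be given as lists of transitions, with polynomials written as dense lists of binary coefficients. Equality of generating functions and equality of tree series are both decidable in PSPACE. If two such automata of type $(d,m,r)$, with $m,r\geq1$, have different tree series, then they differ on a tree of size at most $B(16d^2r,m+1)$.

Both theorems rest on an approximation theorem. To state it, let $K$ be algebraically closed and equipped with a derivation $\partial$. For automata we take $\partial=0$. Let
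$$\mathcal L=\bigcup_{e\ge1}K[\lambda]((x^{1/e})),$$
where $\lambda$ plays the role of $\log x$. Define the derivation $\theta$ on $\mathcal L$ termwise by
$$\theta x^\alpha=\alpha x^\alpha,\qquad\theta\lambda=1,\qquad\theta a=x\,\partial a\quad(a\in K).$$
Then $v(\theta h)\ge v(h)$ for all $h$. The order of a vector or matrix is the least order of its entries.

**Theorem 3 (approximation).** Let $F$ be a finite tuple of polynomials in $K[x,Y_1,\dots,Y_n,Z_1,\dots,Z_n]$ of degree at most $D$, and let $D,\rho\ge1$ be integers. Suppose that $y\in K[[x]]^n$ satisfies
$$v\big(F(x,y,\theta y)\big)>\rho\,B(n,D).$$
Then for every $T\in\mathbb N$ there is $\tilde y\in\mathcal L^n$ with
$$v(\tilde y-y)>\rho\qquad\text{and}\qquad v\big(F(x,\tilde y,\theta\tilde y)\big)>T.$$

**Theorem 4 (differential Nullstellensatz).** Let $k$ be an ordinary differential field of characteristic zero. Let $F$ be a finite set of polynomials over $k$, of degree at most $D$ with $D\ge2$, in $n$ differential unknowns and their derivatives of order at most $h$. If $1$ lies in the differential ideal generated by $F$, then it lies in the ideal generated by the derivatives of $F$ of order at most $B(n(h+1),D)$.

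Here too an exponential is necessary. The system $y_1'=1$, $y_{i+1}=y_i^D$ $(i<n)$, $y_n^D=0$ is inconsistent. But $y_i=x^{D^{i-1}}$ solves it modulo $x^{D^n}$, so at least $D^n$ differentiations are needed.

The exponents in $B$ are not optimised, and for nonsingular systems the bounds of [5, 6] are better. I do not claim PSPACE-hardness.

### Method and credit

To prove Theorem 3 we choose a smooth complete intersection of least possible dimension that passes very near $(y,\theta y)$ and has controlled complexity. Minimality forces it to be a graph over a ball. It also forces the differential system on this graph to have constant rank, up to negligible errors. Newton iteration then solves the system.

Keeping degrees singly exponential by perturbing to smooth complete intersections is an idea of Binyamini [14], who used it to count solutions. Constructing a nearby solution with logarithms and then invoking uniqueness is the principle of van der Hoeven's zero test [3]. Part (a) of Theorem 1 uses a classical normalisation going back to Hurwitz, as do [1, 2].

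## 2. Three lemmas

In Sections 2 and 3, $(K,\partial)$ is as in Theorem 3. Let $\Omega=\bigcup_eK((x^{1/e}))$, an algebraically closed field, and let $\mathfrak m=\{a\in\Omega:v(a)>0\}$. Put
$$\mathcal R_s=\bigcup_eK[[x^{1/e},t_1,\dots,t_s]].$$

For a polynomial over $\Omega$, or an element of $\mathcal R_s[1/x]$, let $v$ be the least order of its coefficients. This is a valuation. The derivation $\theta$ acts on such objects coefficientwise. We use two elementary facts about $h\in\mathcal R_s[1/x]$.

* It can be evaluated at any $t\in\mathcal L^s$ with $v(t)>0$, and $v(h(t))\ge v(h)$.
* If $v(h(0))=v(h)<\infty$, then $h$ is $x^{v(h)}$ times a unit of $\mathcal R_s$.

**Lemma 5.** If $h\in\mathcal R_s$ and $v(h(0))>v(h)$, then $h$ takes on $\mathfrak m^s$ every value $a\in\Omega$ with $v(a)>v(h)$.

*Proof.* The reduction of $x^{-v(h)}(h-a)$ in $K[[t]]$ is nonzero and has no constant term. Restrict to a line through $0$, defined over $K$, on which the reduction stays nonzero. By Weierstrass preparation, the restricted series is a unit times a distinguished polynomial of positive degree. The roots of that polynomial lie in $\mathfrak m$. ∎

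**Lemma 6.** Let $k,\kappa\ge1$. Suppose that $\varphi\in\mathcal R_k[1/x]^k$ satisfies $v(\varphi)\ge-\kappa$ and $v(\varphi(0))>5k^2\kappa$. Then $\theta t=\varphi(t)$ has a solution $t\in\mathcal L^k$ with $v(t)>0$.

*Proof.* We work in one complete ring $K[\lambda]((x^{1/e}))$ containing the coefficients of $\varphi$. Let $\Gamma=(\partial\varphi/\partial t)(0)$. We first show that for every vector $h$, the linear system
$$\theta t-\Gamma t=h\tag{2}$$
has a solution with $v(t)\ge v(h)-2k^2\kappa$.

*A cyclic vector.* Given a row vector $e_0$, put $e_{i+1}=\theta e_i+e_i\Gamma$, and let $W$ be the matrix with rows $e_0,\dots,e_{k-1}$. By induction,
$$e_i=\theta^ie_0+\sum_{j<i}(\theta^je_0)\Gamma_{ij},$$
with matrices $\Gamma_{ij}$ independent of $e_0$. Hence $\det W$ is a homogeneous polynomial of degree $k$ in the entries of the rows $E_i=\theta^ie_0$. Its part of degree one in each row is $\det(E_0,\dots,E_{k-1})$. So this polynomial has order at most $0$.

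Take $e_0=\sum_{j<k}x^jc_j$ with $c_j\in\mathbb Q^k$. Then $E_i=\sum_jj^ix^jc_j$. The Vandermonde matrix $(j^i)$ is invertible over $\mathbb Q$, so $\det W$ has order at most $0$ as a polynomial in the entries of the $x^jc_j$. As a polynomial in the entries of the $c_j$, it therefore has order at most $k(k-1)$.

Choose the $c_j$ so that $v(\det W)\le k(k-1)$. Since $v(e_i)\ge-i\kappa$, Cramer's rule gives
$$v(W^{-1})\ge-\tfrac32k(k-1)\kappa.$$

*Solving (2).* Write $e_k=\sum_{i<k}a_ie_i$. Put $h_0=0$ and $h_{i+1}=\theta h_i+e_ih$, so that $v(h_i)\ge v(h)-k\kappa$ for $i\le k$. Consider the scalar equation
$$\Big(\theta^k-\sum_{i<k}a_i\theta^i\Big)\eta=h_k-\sum_{i<k}a_ih_i.\tag{3}$$
Multiply it by the power of $x$ that makes the least order of the coefficients $1,a_0,\dots,a_{k-1}$ equal to zero. The right side then has order at least $v(h)-k\kappa$.

There is a nonzero polynomial $\chi$ over $K$ such that the normalised operator sends $x^\alpha p(\lambda)$ to
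$$x^\alpha\chi(\alpha+d/d\lambda)\,p+\text{terms of higher order}.$$
Every nonzero constant-coefficient operator is surjective on $K[\lambda]$. So (3) can be solved term by term, with $v(\eta)\ge v(h)-k\kappa$.

Define $t$ by $e_it=\theta^i\eta-h_i$ for $i<k$. By (3), this also holds for $i=k$. Applying $\theta$ gives $e_i(\theta t-\Gamma t-h)=0$ for $i<k$, so $t$ solves (2). The total loss of order is at most $k\kappa+\frac32k(k-1)\kappa\le2k^2\kappa$.

*Iteration.* If $\varphi(0)=0$, take $t=0$. Otherwise put $\omega=v(\varphi(0))$ and $\ell=2k^2\kappa$. Suppose that $v(t)\ge\omega-\ell$ and that the residual $h=\varphi(t)-\theta t$ has order at least $\omega$. This holds for $t=0$.

Solve $\theta z-\Gamma z=h$ with $v(z)\ge v(h)-\ell$. The residual at $t+z$ is $\varphi(t+z)-\varphi(t)-\Gamma z$, and its order is at least
$$-\kappa+(\omega-\ell)+(v(h)-\ell)=v(h)+(\omega-2\ell-\kappa).$$
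Since $\omega>2\ell+\kappa$, the iteration converges to a solution of order at least $\omega-\ell>0$. ∎

Call $g=(g_1,\dots,g_c)\in K[x,u_1,\dots,u_N]^c$ *smooth* if $\partial g/\partial u$ has rank $c$ at every point of its zero set $X\subseteq\Omega^N$. Put $s=N-c$. For $\pi\in\mathbb Q^{s\times N}$ define
$$\mathcal J=\begin{pmatrix}\partial g/\partial u\\ \pi\end{pmatrix},\qquad J=\det\mathcal J.$$

We use two facts from [15, I.9.5 and XIII.5.3].

* A finite unramified extension of domains, with normal Noetherian base, is étale.
* *Abhyankar's lemma:* every connected finite étale extension of $K[[\tau,t]][1/\tau]$ is $K[[\tau^{1/b},t]][1/\tau]$ for some $b$.

**Lemma 7.** Let $g$ be smooth, let $w\in X$ satisfy $v(w)\ge0$, and let $\rho'\ge1$ be an integer. There is $\pi\in\mathbb Q^{s\times N}$ with the following properties.

1. $J$ does not vanish identically on any component of $X$.
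2. If $J$ has no zero on $X\cap(w+x^{\rho'}\mathfrak m^N)$, then there is $\Psi\in\mathcal R_s^N$ with
$$\Psi(0)=0,\qquad\pi\Psi=t,\qquad g(w+x^{\rho'}\Psi)=0.$$

*Proof.* Choose $\tau=x^{1/e}$ so that $w$ has entries in $R=K[[\tau]]$. Let $\xi=(\xi_1,\dots,\xi_N)$, and let $I\subseteq R[\xi]$ be the saturation by $\tau$ of the ideal generated by $g(w+x^{\rho'}\xi)$. Then $R[\xi]/I$ is flat over $R$, with generic fibre of dimension $s$. Its special fibre therefore has dimension at most $s$.

For generic $\pi$, the kernel of $\pi$ meets this special fibre in a finite set. A generic $\pi$ is also injective on the tangent space at a chosen point of each component of $X$, which gives property 1. Rational matrices are Zariski dense, so we may fix a rational $\pi$ with both properties.

Let $S=R[[\xi]]/IR[[\xi]]$ and $t=\pi\xi$. The quotient $S/(\tau,t)$ is finite-dimensional over $K$. By completeness, $S$ is a finite $R[[t]]$-module, generated by monomials in $\xi$.

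Assume the hypothesis of property 2. We claim that $J(w+x^{\rho'}\xi)$ is a unit of $S[1/\tau]$. Otherwise, take a prime of $S$ that is maximal among those containing this element and not $\tau$. The quotient is a one-dimensional complete local domain, finite over $R$. It embeds over $R$ in $\Omega$, with the $\xi_i$ mapping into $\mathfrak m$. This gives a zero of $J$ that the hypothesis excludes.

The relations $dg=0$ and $\pi\,d\xi=0$ now show that $S[1/\tau]$ is unramified over $R[[t]][1/\tau]$.

The prime $(\xi)$ of $R[[\xi]]$ has height $N$ and contains $I$. After localising there, $I$ is generated by $c$ elements. By Krull's theorem, and since $S/(\xi)=R$, there is a prime $\mathfrak q\subseteq(\xi)S$ such that $S'=S/\mathfrak q$ has dimension at least $s+1$. The finite map $R[[t]]\to S'$ is therefore injective.

By the two quoted facts and integrality, $S'$ embeds over $R[[t]]$ in some $K[[\tau^{1/b},t]]$. Let $\Psi$ be the image of $\xi$. It satisfies $\pi\Psi=t$ and $g(w+x^{\rho'}\Psi)=0$.

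Finally, the prime $(\xi)S'$ lies over $(t)R[[t]]$. The only prime of $K[[\tau^{1/b},t]]$ over $(t)R[[t]]$ is $(t)$. By lying-over, $(t)$ contracts to $(\xi)S'$, so $\Psi(0)=0$. ∎

## 3. Proof of Theorem 3

Put $N=2n$, $u=(Y,Z)$ and $p=(y,\theta y)$. For $0\le c\le N+1$ define
$$\delta_c=N^{2c}D,\qquad H=\delta_{N+1}^{\,N+1},\qquad\Lambda=N^{3(N+1)^2}D^{N+1},\qquad\rho_c=\rho\Lambda^{N+1-c}.$$
Then $\Lambda\ge6N^3H$, $\rho_0=\rho B(n,D)$ and $\rho_{N+1}=\rho$. Given $T$, put
$$L=T+3\rho_0,\qquad M=H!\,L.$$

Let $\mathcal P_\delta$ be the set of finite sums
$$\sum_{b\ge0}x^{Mb}G_b(x,u),\qquad G_b\in K[x,u],\quad\deg G_b\le\delta.$$
Thus powers of $x^M$ do not count towards the degree. We have
$$\mathcal P_\delta\mathcal P_{\delta'}\subseteq\mathcal P_{\delta+\delta'},\qquad\frac{\partial}{\partial u_i}\mathcal P_\delta\subseteq\mathcal P_{\delta-1},\qquad\theta\mathcal P_\delta\subseteq\mathcal P_{\delta+1}.$$

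A *frame of level $c$* consists of a smooth tuple $g\in\mathcal P_{\delta_c}^{\,c}$ and a zero $w\in\Omega^N$ of $g$ with $v(w-p)>\rho_c$. The empty tuple with $w=p$ is a frame of level $0$, and no frame has level above $N$.

**Fix a frame $(g,w)$ of maximal level $c$.** Let $X$ be the zero set of $g$, and put
$$s=N-c,\qquad\rho'=\rho_{c+1},\qquad\kappa=2NH\rho',$$
$$U=\{u\in\Omega^N:v(u-p)>\rho'\}=w+x^{\rho'}\mathfrak m^N.$$
Our choices give
$$\rho_c\ge12n^2\kappa,\qquad L-2\kappa>T,\qquad M>2H\rho'.\tag{4}$$

### Step 1. The consequence of maximality

*Let $\Phi\in\mathcal R_s^N$ satisfy $g(\Phi)=0$ and $\Phi(\mathfrak m^s)\subseteq U$. Then*
$$v\big(G(\Phi(0))\big)=v\big(G(\Phi)\big)\qquad\text{for all }G\in\mathcal P_{\delta_{c+1}}.\tag{5}$$

Suppose not. By Lemma 5, $G$ takes the value $x^{Mb}$ on $X\cap U$ for every large integer $b$. In characteristic zero, $G$ has only finitely many critical values on the smooth variety $X$. So for some such $b$, the tuple $(g,G-x^{Mb})$ is smooth. It has a zero in $U$, and hence gives a frame of level $c+1$. This contradicts maximality.

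### Step 2. A chart on the whole ball

Choose $\pi$ by Lemma 7. Note that $J\in\mathcal P_{N(\delta_c-1)}\subseteq\mathcal P_{\delta_{c+1}}$.

Suppose that $J(w')=0$ for some $w'\in X\cap U$. The implicit function theorem over a complete field $K((x^{1/e}))$ gives a convergent local parametrisation of $X$ at $w'$. After scaling its parameters by a large power of $x$, we obtain $\Phi'\in\mathcal R_s^N$ with $\Phi'(0)=w'$ and $\Phi'(\mathfrak m^s)\subseteq U$. By (5), $J(\Phi')=0$. So $J$ vanishes on a component of $X$, contrary to the choice of $\pi$.

Hence $J$ has no zero on $X\cap U$, and Lemma 7 provides $\Psi$. From now on,
$$\Phi=w+x^{\rho'}\Psi,\qquad\text{so that}\qquad\pi\Phi=\pi w+x^{\rho'}t.$$
This $\Phi$ satisfies (5). In particular, $J(\Phi)$ is a unit of $\mathcal R_s[1/x]$.

### Step 3. A gap in the possible orders

*If $G\in\mathcal P_{\delta_{c+1}}$ and $G(\Phi)\ne0$, then*
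$$v(G(\Phi))\in L\mathbb Z+[-2H\rho',\,2H\rho'].\tag{6}$$

We use Perron's theorem [16]: over any field, $j+1$ polynomials in $j$ variables, with degrees bounded by positive integers $d_0,\dots,d_j$, satisfy a nonzero polynomial relation of degree at most $d_0\cdots d_j$.

In the sums expressing $g$ and $G$, replace $x^M$ by a new variable $\sigma$. Apply Perron's theorem over $K(\sigma)$ to the $N+2$ polynomials $x,\pi u,g,G$ in the $N+1$ variables $x,u$. The relation has degree at most $H$. Clear denominators and put $\sigma=x^M$. The relation remains nonzero because $M>H$. We obtain
$$\sum_\beta Q_\beta(x,\pi u,G)\,g^\beta=0,\tag{7}$$
where the polynomials $Q_\beta(x,z,V)$ are not all zero. Their coefficients with respect to $V$ lie in $\mathcal P_H$, with $z$ in place of $u$.

Since $J(w)\ne0$, the functions $t=x^{-\rho'}\pi(u-w)$ and $g$ form a system of formal coordinates at $w$ over $\Omega$. Modulo $g$, we have $u=\Phi(t)$. Choose $\beta$ of least total degree with $Q_\beta\ne0$. Taking the coefficient of $g^\beta$ in (7) gives a nontrivial relation
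$$\sum_{i=0}^Ha_i(x,\pi w+x^{\rho'}t)\,G(\Phi)^i=0,\qquad a_i\in\mathcal P_H.\tag{8}$$

Any nonzero $a\in\mathcal P_H$ has the form $x^{Mb}(a'+x^Ma'')$, with $a',a''\in K[x,z]$, $a'\ne0$ and $\deg a'\le H$. Thus $0\le v(a')\le H$. Translating $z$ by $\pi w$ preserves $v(a')$, since $v(\pi w)\ge0$. Scaling the variables by $x^{\rho'}$ increases it by at most $H\rho'$. As $M>2H\rho'$, every nonzero coefficient in (8) has order in $M\mathbb Z+[0,2H\rho']$.

Two nonzero terms of (8) must have equal order. So for some $1\le j\le H$,
$$j\,v(G(\Phi))\in M\mathbb Z+[-2H\rho',2H\rho'].$$
Since $M/j$ is a multiple of $L$, this proves (6).

### Step 4. The differential system in the chart

Write the first $n$ rows of $\mathcal J(\Phi)^{-1}$ as $(C\mid A)$, where $C$ has $c$ columns and $A$ has $s$ columns. Put
$$b=\Phi_Z+C\cdot(\theta g)(\Phi).$$
Here the subscripts $Y$ and $Z$ select the first and last $n$ coordinates.

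Let $u=\Phi(t)$, where $t\in\mathcal L^s$ and $v(t)>0$. Applying $\theta$ to $g(u)=0$ gives
$$\mathcal J(u)\,\theta u=\begin{pmatrix}-(\theta g)(u)\\ \theta(\pi u)\end{pmatrix}.$$
Therefore
$$\theta u_Y-u_Z=A(t)\,\theta(\pi u)-b(t).\tag{9}$$

Both $A$ and $b$ have entries in $\mathcal R_s$. Indeed, differentiating $g(\Phi)=0$ and $\pi\Psi=t$ with respect to $t$ gives $A=\partial\Psi_Y/\partial t$. The computation leading to (9), applied to the coefficientwise derivation on $\mathcal R_s$, gives $b=A\,\theta(\pi\Phi)-\theta\Phi_Y+\Phi_Z$.

By Cramer's rule, each entry of $(A\mid b)$ is $G(\Phi)/J(\Phi)$ with $G\in\mathcal P_{N\delta_c}$. Here we use
$$(N-1)(\delta_c-1)+(\delta_c+1)\le N\delta_c.$$
So each $j\times j$ minor of $(A\mid b)$ is $G(\Phi)/J(\Phi)^j$ with $G\in\mathcal P_{\delta_{c+1}}$, and $j+1\le N$.

Let $h$ be such a minor, or a component of $F(\Phi)$. Applying (5) and (6) to numerator and denominator gives
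$$v(h)=v(h(0)),\qquad\text{and either}\quad v(h)\le\kappa\quad\text{or}\quad v(h)\ge L-\kappa.\tag{10}$$
Call $h$ *negligible* in the second case, which includes $h=0$. By (10), $h$ is negligible as soon as $v(h(0))>\kappa$.

We have $v(w-p)>\rho_c$, $v(F(p))>\rho_0$ and $\theta p_Y=p_Z$. Hence both $F(w)$ and
$$\varepsilon:=\theta w_Y-w_Z$$
have order greater than $\rho_c>\kappa$. In particular, every component of $F(\Phi)$ is negligible.

Let $k\ge0$ be the largest size of a non-negligible minor of $A$, counting the empty minor as $1$. Choose such a minor $\Delta=\det A_{I,I'}$, with row set $I$ and column set $I'$. By (10), $\Delta$ is a unit of $\mathcal R_s$ times a power of $x$ with exponent at most $\kappa$.

*Every $(k+1)\times(k+1)$ minor of $(A\mid b)$ is negligible.* For minors of $A$, this is the choice of $k$. For a minor that uses the column $b$, equation (9) at $t=0$ gives
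$$b(0)=A(0)\,\theta(\pi w)-\varepsilon.$$
By linearity in that column, the value of the minor at $0$ has order at least $\min(L-\kappa,v(\varepsilon))>\kappa$.

### Step 5. Solving the system

Set $t_j=0$ for $j\notin I'$. For $u=\Phi(t)$ we have
$$\theta(\pi u)=\theta(\pi w)+\rho'x^{\rho'}t+x^{\rho'}\theta t.$$
So the rows $I$ of (9) vanish exactly when $\theta t_{I'}=\varphi(t_{I'})$, where
$$\varphi=x^{-\rho'}A_{I,I'}^{-1}\Big[b-A\big(\theta(\pi w)+\rho'x^{\rho'}t\big)\Big]_I.$$
We have $v(\varphi)\ge-\rho'-\kappa\ge-2\kappa$. At $t=0$ the bracket equals $-\varepsilon$, so by (4),
$$v(\varphi(0))>\rho_c-2\kappa\ge10n^2\kappa\ge5k^2(2\kappa).$$
Lemma 6 gives a solution with $v(t)>0$. If $k=0$, simply take $t=0$.

Put $u=\Phi(t)$ and $z=\theta u_Y-u_Z$, so that $z_I=0$. For $i\notin I$, consider the matrix with rows $I\cup\{i\}$ whose columns are the columns $I'$ of $A(t)$, followed by $z$. Its determinant is $\pm\Delta(t)z_i$.

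By (9), this determinant is also a linear combination of $(k+1)\times(k+1)$ minors of $(A\mid b)$, evaluated at $t$, with coefficients of nonnegative order. These minors are negligible and $v(\Delta(t))\le\kappa$. Hence $v(z)\ge L-2\kappa$.

We also have $v(F(u))\ge L-\kappa$. So $\tilde y=u_Y$ satisfies
$$v\big(F(x,\tilde y,\theta\tilde y)\big)\ge L-2\kappa>T.$$
Finally, $\Psi(0)=0$ and $v(t)>0$ give $v(\tilde y-y)>\rho'\ge\rho$. ∎

## 4. Proof of Theorem 1

In Sections 4 and 5 we take $\partial=0$.

### Part (a)

Choose a nonzero $P\in K[x,Y_0,\dots,Y_k]$ of least degree that vanishes at $Y_j=\theta^jf$. By minimality, the series $c_j=(\partial P/\partial Y_j)(f)$ are not all zero. Put
$$\nu=\min_jv(c_j),\qquad q_0(z)=\sum_j([x^\nu]c_j)\,z^j\ne0.$$
Choose an integer $h>\nu$ that exceeds every integer root of $q_0$, and let $q(z)=q_0(z+h)$. Write $f=a+x^hg$, where $a$ is a polynomial of degree at most $h$ and $g(0)=0$.

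For a differential unknown $G$, Taylor expansion gives
$$P(a+x^hG)=P(a)+x^{h+\nu}q(\theta)G+x^{h+\nu+1}W_0(x,G,\dots,\theta^kG),$$
with $W_0$ a polynomial. Substituting $G=g$ shows that $x^{h+\nu+1}$ divides $P(a)$. Thus, for some polynomial $W$,
$$q(\theta)g=x\,W(x,g,\dots,\theta^kg).\tag{11}$$

Take $k+4$ states, to represent $1,x,g,\theta g,\dots,\theta^kg$ and the output $f$. Encode a monomial in these series as the tuple of states of its factors, preceded by the state for $1$. Use one symbol of each required arity, and the following transitions.

* Nullary transitions to the states for $1$ and $f$, with weights $1$ and $a(0)$.
* A unary transition of weight $1$ from the state for $1$ to the state for $x$.
* For each monomial of $W$, with coefficient $\gamma$, and each $j\le k$, a transition to the state for $\theta^jg$ with weight $\gamma n^j/q(n)$.
* For each monomial of $(a-a(0))/x+x^{h-1}G$, a transition to the state for $f$ whose weight is its coefficient.

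By (1), (11) and induction on the coefficient index, each state has the intended series. Over the common denominator $q$, all degrees are at most $k$. ∎

### The equations of an automaton

Let $\theta$ act on differential polynomials by $\theta x=x$ and $\theta Y_{i,j}=Y_{i,j+1}$. It does not increase degrees, and it preserves the ideal $(x)$. By (1), $f=(f_1,\dots,f_d)$ is a zero of the polynomials
$$E_i=q(\theta)(Y_i-a_{0,i})-\sum_{\sigma(i_1,\dots,i_l)\to i}p(\theta)\big(xY_{i_1}\cdots Y_{i_l}\big).\tag{12}$$
They have order at most $r$ and degree at most $m+1$. The sum in (12) is divisible by $x$.

For (b) and (c) we may assume that $K$ is algebraically closed. In (b), a relation of given order and degree descends to the original field by linear algebra.

### Part (b)

Consider the polynomials $\theta^jE_i$ with $0\le j\le(d-1)r$, in the affine space with coordinates $x$ and $Y_{i,j}$, $j\le dr$. There are $d((d-1)r+1)\le d^2r$ of them.

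At $x=0$, their differentials with respect to the $Y$-variables are the linear forms $\theta^jq(\theta)Y_i$. These are linearly independent. So the zero set is smooth at the point $x=0$, $Y_{i,j}=(\theta^jf_i)(0)$. Its unique component $V$ through this point has dimension
$$1+d(dr+1)-d((d-1)r+1)=dr+1.$$

The Zariski closure of the formal curve $(x,(\theta^jf_i))$ is irreducible and contains this point, so it lies in $V$. Bézout's inequality gives $\deg V\le(m+1)^{d^2r}$.

Project $V$ to the $dr+2$ coordinates $x,Y_{1,0},\dots,Y_{1,dr}$. The closure of the image is a proper subvariety of degree at most $\deg V$. It therefore lies in a hypersurface of degree at most $\deg V$ (see [17] for these facts about degrees). The equation of this hypersurface is the required differential polynomial. ∎

### Part (c)

Put $\rho=\rho(\mathcal A)$. We first prove a uniqueness statement:
$$g\in\mathcal L^d,\quad v(g-f)>\rho\qquad\Longrightarrow\qquad v(E(g))=v(g-f).\tag{13}$$

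This is clear if $g=f$. Otherwise let $x^\alpha\eta(\lambda)$ be the leading term of $g-f$, where $0\ne\eta\in K[\lambda]^d$. By (12),
$$E(g)=E(g)-E(f)=x^\alpha q(\alpha+d/d\lambda)\,\eta+\text{terms of higher order}.$$
The number $\alpha$ is rational and exceeds $\rho$, so $q(\alpha)\ne0$. Hence $q(\alpha+d/d\lambda)$ is injective on $K[\lambda]$, which proves (13).

Now suppose that $v(P(f))>\rho B(dk,D)$. Introduce the $dk$ unknowns $Y_{i,j}$ with $j<k$, and their derivatives $Z_{i,j}$. Let $F$ consist of the polynomials $Z_{i,j}-Y_{i,j+1}$ for $j<k-1$, together with $E_1,\dots,E_d,P$, in which $Y_{i,k}$ is replaced by $Z_{i,k-1}$.

Theorem 3 applies to $y=(\theta^jf_i)_{j<k}$. Given $T$, let $\tilde y$ be the tuple it provides, and put $g_i=\tilde y_{i,0}$. Since $\theta$ does not lower orders,
$$v(\theta^jg_i-\tilde y_{i,j})>T\quad(j<k),\qquad v(\theta^kg_i-\theta\tilde y_{i,k-1})>T.$$
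All these series have nonnegative order. Hence
$$v(g-f)>\rho,\qquad v(E(g))>T,\qquad v(P(g))>T.$$
By (13), $v(g-f)>T$, and so $v(P(f))>T$. Since $T$ is arbitrary, $P(f)=0$. ∎

## 5. Proof of Theorem 2

**Reduction to one linear form.** Given two automata, form their disjoint union, with output states $1$ and $1'$. Their generating functions agree if and only if $f_1-f_{1'}=0$.

For tree series, take the product of this union with itself. Its states are pairs of states. Its transitions are pairs of transitions with the same symbol, and their weights are multiplied. The coefficient of $x^n$ in
$$f_{(1,1)}-2f_{(1,1')}+f_{(1',1')}\tag{14}$$
is the sum, over all trees of size $n$, of the squared difference of the two tree series. Over $\mathbb Q$, it vanishes exactly when the two series agree on all those trees. This squaring argument is from [1]. Both constructions take polynomial time.

**The size of a distinguishing tree.** First multiply every non-nullary weight of both automata by the product of their two common denominators. This multiplies their two values on each tree by the same nonzero number. The product automaton then has polynomial weights, type $(4d^2,m,4r)$ and $\rho=1$. Applying Theorem 1(c) to (14) gives the bound $B(16d^2r,m+1)$.

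**Reduction modulo primes.** It remains to test in polynomial space whether an integer linear form in the state series is zero. Let $S$ be the length of this input. We may take all numerators and denominators to be integer polynomials, and $q$ to be the product of the denominators.

Then $d,m,r$ are polynomial in $S$, and Cauchy's root bound gives $\rho\le2^{\mathrm{poly}(S)}$. By Theorem 1(c), it suffices to test the coefficients up to an index $T=2^{\mathrm{poly}(S)}$. We take $T+1$ to be a power of two.

Let $Q$ be the product of $|q(1)|,\dots,|q(T)|$ and the denominators of the nullary weights. A run on a tree of size at most $T$ is determined by a list of at most $mT+1$ transitions. So each coefficient to be tested, multiplied by $Q^{mT+1}$, is an integer with at most $2^{\mathrm{poly}(S)}$ bits.

If this integer is nonzero, some prime with $\mathrm{poly}(S)$ bits divides neither it nor $Q$. We can enumerate all primes of this length and test whether they divide $Q$ in polynomial space. It therefore suffices to compute $a_{n,i}$, for $n\le T$, modulo one such prime.

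**Computing a coefficient.** Let $h=2^k-1$, and consider the block of coefficients
$$\beta=(a_{n,i})_{h<n\le2h+1,\ 1\le i\le d}.$$
In each product in (1), the indices sum to at most $2h$. Hence at most one factor belongs to this block, and
$$\beta=\Gamma\beta+\gamma.$$
Each entry of $\Gamma$ and $\gamma$ is a sum of at most $2^{\mathrm{poly}(S)}$ terms. Each term is a weight times at most $m$ coefficients of index at most $h$.

The matrix $\Gamma$ is strictly triangular with respect to $n$, so $\Gamma^{2^k}=0$. Therefore
$$\beta=(I+\Gamma)(I+\Gamma^2)\cdots(I+\Gamma^{2^{k-1}})\,\gamma.$$

Evaluate this formula recursively, using repeated squaring and recomputing each entry whenever it is needed. There are $O(\log T)$ blocks, and each contributes $O(\log T)$ levels of recursion. Each level stores only polynomially many counters and residues, each with $\mathrm{poly}(S)$ bits. The total space is polynomial. ∎

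The theorem also covers the *labelled* generating functions of [1]. As shown there, these are the ordinary generating functions obtained after dividing each non-nullary weight by $n$.

## 6. Proof of Theorem 4

Let $(K,\partial)$ be the algebraic closure of $k$, and put $B=B(n(h+1),D)$. The derivation $\mathcal D=x^{-1}\theta$ of $\mathcal L$ extends $\partial$. On $K[[x]]$ it is $\partial+d/dx$.

Suppose that the derivatives of $F$ of order at most $B$ generate a proper ideal. By Hilbert's Nullstellensatz, they have a common zero $(a_{i,j})_{j\le h+B}$ over $K$. Choose $y_i\in K[x]$ with
$$(\mathcal D^jy_i)(0)=a_{i,j}\qquad(j\le h+B).$$
This is possible because $(\mathcal D^jy_i)(0)$ equals $j!\,[x^j]y_i$ plus an expression in earlier coefficients.

Evaluate $F$ at $y$ using the derivation $\mathcal D$. Then $\mathcal D^j(F(y))$ vanishes at $x=0$ for all $j\le B$. By the same triangularity, $v(F(y))>B$.

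Apply Theorem 3, with $\rho=1$, to the system
$$F\big((Y_{i,j})_{j\le h}\big)=0,\qquad Z_{i,j}-xY_{i,j+1}=0\quad(j<h)$$
and its approximate solution $(\mathcal D^jy_i)_{j\le h}$. For each $T\ge h$, we obtain a tuple $\tilde y$ of nonnegative order that solves this system with an error of order greater than $T$.

Put $g_i=\tilde y_{i,0}$. The derivation $\mathcal D$ lowers orders by at most one. By induction, $v(\mathcal D^jg_i-\tilde y_{i,j})>T-j$ for $j\le h$. Hence, for every $j\ge0$,
$$v(\mathcal D^jg_i)\ge-j,\qquad v\big(\mathcal D^j(F(g))\big)>T-h-j.$$

Suppose now that $1$ is a polynomial combination of derivatives of $F$. Evaluating this fixed identity at $g$ gives $0=v(1)\ge T-C$, with $C$ independent of $T$. This is impossible for large $T$. So the differential ideal generated by $F$ is proper. ∎

Applied over a field of differential rational functions in further unknowns, Theorem 4 gives the same singly exponential bound for the elimination problem of [12, Theorem 1].
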